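\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Singly exponential stability for elastic waves]{Singly exponential Lipschitz stability for time-harmonic elastic waves on unstructured meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the recovery of the Lam\'e parameters and the density of a three-dimensional body from the time-harmonic Dirichlet-to-Neumann map on an arbitrary open part of the boundary. The coefficients are constant on the cells of a known shape-regular tetrahedral mesh. We prove Lipschitz stability with constant $\exp(Ch^{-A})$, where $h$ is the size of the smallest cell. Neither the jumps nor the frequency need be small. For quasi-uniform meshes with $N$ cells, the best constant lies between $c\exp(cN^{1/3})$ and $\exp(CN^A)$. The cell-by-cell method gives a tower of exponentials for this constant.
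\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the size of the stability constant in the inverse boundary value problem for the system
\begin{equation}\label{sys}
\begin{cases}
\dv(\CC\hat\nabla u)+\rho\omega^2u=0&\text{in }\Omega\subset\R^3,\\
u=g&\text{on }\partial\Omega .
\end{cases}
\end{equation}
Here $\hat\nabla u$ is the symmetric gradient of the displacement, $\CC\hat\nabla u=\lambda(\dv u)I_3+2\mu\hat\nabla u$ is the stress, $\rho$ is the density and $\omega\ge0$ is a fixed frequency. Displacements are imposed and tractions are measured on an open set $\Sigma\subset\partial\Omega$. The unknowns are $\lambda$, $\mu$ and $\rho$.

For smooth coefficients, full data and $\omega=0$, uniqueness was proved by Nakamura and Uhlmann \cite{NU} and by Eskin and Ralston \cite{ER} when $\mu$ is nearly constant. Recent preprints remove this restriction \cite{OAI,DD1}, give logarithmic stability \cite{DD2}, and recover the density at a positive frequency \cite{DDDZ}. They do not cover discontinuous coefficients.

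Alessandrini and Vessella \cite{AV} discovered that stability is Lipschitz for conductivities that are constant on the $N$ cells of a known partition. Their theorem was extended to static elasticity in \cite{BFV,BFMRV}, and to \eqref{sys} by Beretta, de Hoop, Francini, Vessella and Zhai \cite{BdHFVZ}. These proofs cross the partition one cell at a time and lose a logarithm at each crossing. The resulting constant is a tower of exponentials whose height is the number of cells crossed. Arguments based on compactness or analyticity \cite{Ha,AS,Ca} give no rate in $N$.

The rate matters in seismic full waveform inversion, the application behind \cite{BdHFVZ}. The stability constant controls the radius of convergence of iterative methods, and its growth under mesh refinement enters the analysis of multilevel schemes \cite{dHQS1,dHQS2}. Its logarithm is the number of digits to which the data must be known. For conductivities in three dimensions, Rondi \cite{Ro} showed that the constant is at least of order $\exp(cN^{1/5})$. An exponential upper bound was obtained in \cite{BdHFS} for the Helmholtz equation with full data. There the unknown is in the term of order zero, and complex geometrical optics solutions are available.

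We prove that the constant for the elastic problem is singly exponential. The result holds on unstructured tetrahedral meshes, for all three parameters, for arbitrary $\Sigma$ and at any frequency at which the data are defined. We also show that polynomially many boundary sources suffice, and we give an exponential lower bound. The exponents in the upper and lower bounds do not match, and the exact exponent remains open.

A singly exponential bound requires that smallness pass through faces, edges and vertices with almost no loss in the H\"older exponent. We achieve this through a Carleman estimate whose weight does not depend on the mesh. By contrast, the estimates across a smooth interface in \cite{LR,DFLVW} use weights adapted to that interface. Near each point a polyhedral medium is invariant under dilations, and we make the dilation parameter complex, as in \cite{AC}. The main step, Proposition~\ref{cap}, says that $u(e^{i\sigma}\theta)$ is controlled by the values of $u$ near the spherical cap of radius exactly $|\sigma|$ about $\theta$. For a scalar equation this is finite propagation speed for a wave equation on the sphere, which is familiar from analysis on cones \cite{CT}. For the Lam\'e system the problem on the sphere is not self-adjoint, and we use resolvent estimates for elastic wedges in place of an energy identity. A maximum principle in a slit disc then gives the Carleman estimate. Applied again, to the difference of two Green operators, it gives stability without any induction along a path of cells.

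Section 2 contains the assumptions and the results. Section 3 develops the analytic continuation and proves the Carleman estimate. The stability estimate is proved in Section 4. Section 5 treats finitely many measurements and the lower bound.

\section{Main result}

\subsection{Direct problem}
Write $P=-\dv(\CC\hat\nabla\,\cdot\,)-\omega^2\rho$. We identify $P$ with the symmetric bilinear form
\[
\langle Pu,v\rangle=\int(\CC\hat\nabla u:\hat\nabla v-\omega^2\rho\,u\cdot v)\,dx
\]
on complex vector fields. A \emph{solution} is an $H^1_{loc}$ weak solution of $Pu=0$. Under Assumption~\ref{A2} below, Korn's inequality gives
\begin{equation}\label{korn}
\re\langle Pw,\bar w\rangle\ge c\|\nabla w\|_{L^2}^2-C|\omega|^2\|w\|_{L^2}^2,\qquad w\in H^1_0 .
\end{equation}
For a solution $u$ and a compactly supported real Lipschitz function $\chi$, it follows that
\begin{equation}\label{cacc}
\|\nabla(\chi u)\|_{L^2}\le C\|(|\nabla\chi|+|\omega\chi|)u\|_{L^2}.
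\end{equation}

Let $H^{1/2}_{co}(\Sigma)$ consist of the elements of $H^{1/2}(\partial\Omega)$ supported in $\Sigma$. If \eqref{sys} is uniquely solvable, the local Dirichlet-to-Neumann map is defined by $\langle\Lambda g,g'\rangle=\langle Pu,v\rangle$ for $g,g'\in H^{1/2}_{co}(\Sigma)$. Here $u$ solves \eqref{sys} and $v\in H^1(\Omega)$ has trace $g'$. We write $\|\cdot\|_\star$ for the norm of a bilinear form on $H^{1/2}_{co}(\Sigma)$. For two media, and solutions $u_j$ of $P_ju_j=0$ with traces in this space, Alessandrini's identity reads
\begin{equation}\label{ales}
\langle(\Lambda_2-\Lambda_1)u_2,u_1\rangle=\langle Vu_2,u_1\rangle,\qquad V=P_2-P_1 .
\end{equation}

\subsection{Notation and definitions}
We write $x=(x',x_3)$, $B_r(x)$ for a ball, $B_r=B_r(0)$ and $B_r^\pm=B_r\cap\{\pm x_3>0\}$. The norm of $L^2(E)$ is $\|\cdot\|_E$. For an operator $S$, the symbol $\|S\|_E$ is the norm of $1_ES1_E$ on $L^2$, and $S^\top$ is the transpose for the bilinear pairing. We call $S$ a \emph{bisolution} for $(P_1,P_2)$ in an open set $O$ if $P_1Sf=0$ and $P_2S^\top f=0$ in $O$ for all $f\in L^2(O)$. Estimates for solutions apply to bisolutions one variable at a time. Sectors $\{|\arg t|\le\sigma\}$ lie on the Riemann surface of $\log t$.

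\subsection{Main assumptions}
Fix $\kappa>1$, $\alpha_0,\gamma_0\in(0,1)$ and $\beta_0\in(0,2)$.

\begin{assumption}\label{A1}
$\Omega$ is a bounded connected Lipschitz polyhedron, and $\Sigma\subset\partial\Omega$ is nonempty and relatively open. The open tetrahedra $D_1,\dots,D_N$ form a conforming mesh of $\Omega$. The diameter of each $D_j$ is at most $\kappa$ times its inradius, and is at least $h\in(0,1]$.
\end{assumption}

\begin{assumption}\label{A2}
The real coefficients $\lambda,\mu,\rho$ are constant on each $D_j$, and
\[
\alpha_0\le\mu\le\alpha_0^{-1},\qquad\lambda\le\alpha_0^{-1},\qquad2\mu+3\lambda\ge\beta_0,\qquad0\le\rho\le\gamma_0^{-1}.
\]
\end{assumption}

\begin{assumption}\label{A3}
Problem \eqref{sys} is uniquely solvable.
\end{assumption}

The \emph{a priori data} are $\Omega,\Sigma,\omega,\kappa,\alpha_0,\beta_0,\gamma_0$. The letters $C,A\ge1$ and $c>0$ denote constants that may change from line to line. Unless stated otherwise they depend only on the a priori data. In particular, they do not depend on the mesh.

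\subsection{Statement of the main result}
For two media put
\[
\delta=|\lambda^1-\lambda^2|+|\mu^1-\mu^2|+\omega^2|\rho^1-\rho^2| ,
\]
and let $\delta_D$ be the value of $\delta$ on a cell $D$.

\begin{theorem}\label{main}
Let Assumption~\ref{A1} hold, and let both media satisfy Assumptions~\ref{A2} and~\ref{A3}. Then
\begin{equation}\label{stab}
\|\delta\|_{L^\infty(\Omega)}\le\exp(Ch^{-A})\,\|\Lambda_1-\Lambda_2\|_\star .
\end{equation}
\end{theorem}

The constant does not depend on the distance from $\omega$ to the eigenfrequencies of the two media.

\begin{corollary}\label{twosided}
Suppose also that all cells have diameter at most $\kappa h$. Then the best constant $C_{\rm opt}$ in the inequality $\|\delta\|_{L^\infty}\le C_{\rm opt}\|\Lambda_1-\Lambda_2\|_\star$ satisfies
\[
c\exp(cN^{1/3})\le C_{\rm opt}\le\exp(CN^A).
\]
\end{corollary}

\begin{theorem}\label{finite}
For each mesh as in Assumption~\ref{A1} and each $K\ge1$, there is a subspace $Y\subset H^{1/2}_{co}(\Sigma)$ with $\dim Y\le C(h^{-1}+\log K)^A$ and the following property. If two media satisfy Assumption~\ref{A2} and the inverses $P_j^{-1}:H^{-1}(\Omega)\to H_0^1(\Omega)$ have norm at most $K$, then \eqref{stab} holds with $\Lambda_1-\Lambda_2$ restricted to $Y\times Y$.
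\end{theorem}

At the low frequencies considered in \cite{BdHFVZ}, one value of $K$ serves for all media.

\section{Preliminary results}

\subsection{The augmented domain and the local models}
As in \cite{AV,BdHFVZ}, we enlarge the domain. Let $B^0$ be a small ball centered at a point of $\Sigma$ interior to a face of $\Omega$. We require that the concentric ball of twice the radius meet $\partial\Omega$ only in that face and only in $\Sigma$. Set
\[
\Omega_0=\Omega\cup B^0,\qquad D_0=B^0\setminus\bar\Omega,\qquad d(x)=\dist(x,\R^3\setminus\Omega_0).
\]
Every medium is extended to $D_0$ by $\lambda=\rho=0$, $\mu=1$. Fix $y_0$ with $B_{d(y_0)}(y_0)\subset D_0$. Let $U_0\subset U$ be the balls about $y_0$ of radii $d(y_0)/2$ and $3d(y_0)/4$.

Given $q\in\Omega_0$, replace each cell whose closure contains $q$ by its tangent cone at $q$, and move $q$ to the origin. We call the resulting medium in $\R^3$ \emph{conical}. It consists of a bounded number of convex polyhedral cones whose angles are bounded below. If $q$ is not a vertex, it is also invariant under translation along a line, and we call it a \emph{wedge medium}. If $q$ is not on an edge, it consists of two homogeneous half-spaces, possibly with equal coefficients, and we call it \emph{flat}.

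For $j\le2$ let $\mathcal S_j$ be the union of the closed simplices of the mesh of dimension at most $j$. Put $\mathcal S_{-1}=\emptyset$ and $\mathcal S_3=\bar\Omega_0$. By shape regularity, for $q\in\mathcal S_j\cap\Omega_0$ the medium agrees with its conical model at $q$ in the ball of radius
\begin{equation}\label{star}
c\min\{h,\ d(q),\ \dist(q,\mathcal S_{j-1})\}.
\end{equation}
Likewise, a conical medium agrees with a wedge medium within distance $c|z|$ of a point $z$ of an edge. It agrees with a flat medium in any ball whose radius is at most $c$ times its distance from the edges.

In Sections 3.1--3.5 the frequency is a complex parameter, and the constants do not depend on it. Dilating a solution by $t$ multiplies the frequency by $t$. Throughout, $\theta$ is a unit vector, $0<\eta<c$, and
\[
b_\eta=B_{\eta/4}(\theta).
\]
The following facts are standard; compare \cite{BFV}.

\begin{lemma}\label{basic}
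Let $|\omega|\le1$ and let $u$ be a solution.

(a) Suppose the medium is flat in $B_3$, with interface $\{x_3=0\}$. Then $u|_{B_2^\pm}$ extends holomorphically to a fixed complex neighborhood of $\overline{B_2^\pm}$, where it is bounded by $C\|u\|_{B_3}$. This remains true for complex coefficients close to admissible ones.

(b) In a conical medium, let $O$ be a connected open set, $b\subset O$ a ball, and $E\subset O$ a compact set disjoint from the edges. Then
\[
\|u\|_E\le C\|u\|_b^\vartheta\|u\|_O^{1-\vartheta}.
\]
The constants $C$ and $\vartheta\in(0,1)$ depend also on the number and the radii of the balls needed to reach $E$ from $b$ inside $O$, away from the edges.

(c) If $\theta$ lies in the closure of a cone $D$, the same inequality holds with $O=D\cap B_3$, $b=D\cap b_\eta$, and $E$ a ball of radius $c$ in $D\cap B_2$. In this case $\vartheta=c\eta^A$, and $C$ does not depend on $\eta$.
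\end{lemma}

\begin{proof}
Tangential derivatives of $u$ are solutions. Iterating \eqref{cacc} shows that the displacement and the traction on the interface are analytic, with uniform bounds. The Cauchy--Kovalevskaya and Holmgren theorems, together with interior analyticity, give (a).

The two-constants theorem for holomorphic functions propagates smallness within a cell and to the complexified Cauchy data on a face. The Cauchy--Kovalevskaya estimate carries it to the other side. This proves (b).

For (c), note that $D\cap b_\eta$ contains a ball of radius $c\eta$. By convexity it is joined to $E$ by a chain of $C\log(1/\eta)$ balls in $D$ with geometrically increasing radii.
\end{proof}

\subsection{Complex dilations}
Consider a conical medium and a ball $O$, not necessarily centered at $0$. Let $X$ be $H^1(O)$ with the norm $\|\nabla w\|_O+\||x|^{-1}w\|_O$. By Hardy's inequality this norm is at most $3\|\nabla w\|_O$ on $H_0^1(O)$. Let $\chi\in C_c^\infty(O;[0,1])$ and $s_0>0$ satisfy
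\begin{equation}\label{slow}
s_0\sup|x||\nabla\chi|\le c,\qquad|\omega|e^{s_0}\sup_O|x|\le c,
\end{equation}
with $c$ small. For real $|s|<s_0$ put $\U_sw(x)=e^{s\chi(x)/2}w(e^{s\chi(x)}x)$.

\begin{lemma}\label{soft}
The following families extend holomorphically to the disc $|s|<s_0$.

(a) The forms $P^s=(\U_s^{-1})^\top P\,\U_s^{-1}$ on $X$, with norm at most $C$. The same holds for any form of this type whose coefficients are constant on the cones, with a bound proportional to those coefficients.

(b) The restriction of $\U_s$ to the solutions in $X$, with norm at most $C$. In the interior of $\{\chi=1\}$, the field $\U_su$ is a solution with frequency $e^s\omega$.

(c) The operators $\U_sG\,\U_s^\top:X'\to X$, whenever $G:X'\to X$ is symmetric and $PGf=f$ in $O$. Their norm is at most $C(1+\|G\|)$.
\end{lemma}

\begin{proof}
The map $x\mapsto e^{s\chi(x)}x$ is a diffeomorphism of $O$ that preserves rays, and hence the coefficients. A change of variables gives
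\[
\langle P^sw,w'\rangle=\int_O\big(\CC\nabla^sw:\nabla^sw'-\omega^2e^{2s\chi}\rho\,w\cdot w'\big)(1+s\,x\cdot\nabla\chi)\,dx,
\]
where $\nabla^sw=(\nabla w-\frac s2w\otimes\nabla\chi)(I+s\,x\otimes\nabla\chi)^{-1}$. This proves (a).

By \eqref{slow}, $P^s$ is a small perturbation of the static form. It therefore has a bounded holomorphic Dirichlet inverse $\Gamma^s$, which equals $\U_s\Gamma^0\U_s^\top$ for real $s$. For a solution $u$ we have $\U_su=u-\Gamma^sP^su$, which proves (b).

Finally, $\Pi=I-\Gamma^0P$ projects $X$ onto the solutions, and $G=\Gamma^0+\Pi(G-\Gamma^0)\Pi^\top$. So (c) follows from (b).
\end{proof}

Given $\sigma_1>0$, choose $\chi$ equal to $1$ on $B_3$, supported in a large ball $B_{C_*}$, and slowly varying in $\log|x|$. Then the first condition in \eqref{slow} holds with $s_0=\sigma_1+1$ for all the cutoffs $\chi(x/t_0)$. Let $u$ be a solution in $B_{2C_*R}$, with $|\omega|R$ small in terms of $\sigma_1$. Using these cutoffs for $0<t_0\le R$, we find that
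\begin{equation}\label{sector}
t\mapsto t^{3/2}u(t\,\cdot)\in L^2(B_3)\quad\text{is holomorphic for }0<|t|\le R,\ |\arg t|\le\sigma_1,
\end{equation}
with norm at most $C(\sigma_1)\|u\|_{B_{2C_*R}}$. This bound involves $u$ on a much larger ball. The next two subsections identify the part of that ball that matters.

\subsection{Resolvent estimates for flat and wedge media}
For a medium independent of $x_3$, define
\[
P(k):H^1(\R^2)\to H^{-1}(\R^2),\qquad P(k)u=e^{-ikx_3}P(e^{ikx_3}u).
\]

\begin{lemma}\label{flat}
Let the medium be flat. Let $0<\eps<1$, $|k|\le5$, $a\in\R^2$, $|a|\le\re k-\eps$ and $|\omega|\le c\eps^A$. Then $P(k)$ is invertible and
\[
\|e^{a\cdot x'}P(k)^{-1}e^{-a\cdot x'}\|\le C\eps^{-A}.
\]
\end{lemma}

\begin{proof}
We invert $e^{a\cdot x'}P(k)e^{-a\cdot x'}$. By a Neumann series we may assume $\omega=0$. Let the interface be $\{x_2=0\}$ and take the Fourier transform in $x_1$. We obtain an ordinary differential system with tangential wave vector $\zeta=(\xi+ia_1,k)$, to be solved with the weight $e^{a_2x_2}$. For $|\xi|\ge C$ it is coercive by Korn's inequality.

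Let $|\xi|\le C$, and let $q^2=\zeta\cdot\zeta$ with $\re q\ge0$. Every complex vector $z$ satisfies $|\re\sqrt{z\cdot z}|\le|\re z|$. Taking $z=(q,i\zeta_1)$ gives $(\re k)^2\le(\re q)^2+a_1^2$. Hence
\[
\re q\ge|a_2|+\eps .
\]
By isotropy, a complex rotation of the tangential components, of norm at most $C/\eps$, reduces the system to the case $\zeta=(q,0)$.

Write the right-hand side as $f_0+\partial_2f_1$, and let $\mathbf t$ be the traction on the planes $x_2={\rm const}$. The vector $W=(u,q^{-1}(\mathbf t+f_1))$ is continuous and satisfies
\[
\partial_2W=qM_\pm W+F\quad\text{for }\pm x_2>0,\qquad|F|\le C\eps^{-1}(|f_0|+|f_1|).
\]
The $6\times6$ matrices $M_\pm$ do not depend on $q$. The Lam\'e symbol has determinant $\mu^2(\lambda+2\mu)(\xi\cdot\xi)^3$, so their eigenvalues are $1$ and $-1$, each of multiplicity three.

Coercivity at $q=1$ shows that the stable space of $M_+$ and the unstable space of $M_-$ are complementary. This is uniform in the coefficients by compactness. On each spectral subspace, in the decaying direction,
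\[
|e^{qx_2M_\pm}|\le C(1+|x_2|)^2e^{-\re q|x_2|}.
\]
Variation of constants now gives a unique solution in the weighted space, with the bound $C\eps^{-A}$.

It remains to identify this inverse, which we do as in \cite{CoT}. Replace $a$ by $za$ with $0\le\re z\le1$. The inverse is holomorphic in $z$. It equals $e^{za\cdot x'}P(k)^{-1}e^{-za\cdot x'}$ for imaginary $z$, and hence, on compactly supported data, for $z=1$.
\end{proof}

\begin{lemma}\label{wedge}
In a wedge medium let $0<\eps<1$, $|k|=1$, $|\arg k|\le\pi/2-\eps$ and $|\omega|\le c\eps^A$. Then $P(k)$ is invertible and $\|P(k)^{-1}\|\le\exp(C\eps^{-A})$.
\end{lemma}

\begin{proof}
Keep the ratio $\omega/k$ fixed, and let $k=e^\zeta$ vary over $|\zeta|<\pi/2-\eps/4$. The interfaces are rays in $\R^2$. In the union of the two sectors adjacent to the $j$th ray, $P(k)$ agrees with a flat operator $P_{(j)}(k)$, to which Lemma~\ref{flat} applies.

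Take a partition of unity $\chi_0+\sum_{j\ge1}\chi_j=1$ and cutoffs $\tilde\chi_j$ with $\tilde\chi_j\chi_j=\chi_j$. For $j\ge1$ they are supported in these double sectors, and for $j=0$ in the disc of radius $L$. All gradients are $O(1/L)$. Put
\[
Q(k)=\tilde\chi_0P(1)^{-1}\chi_0+\sum_{j\ge1}\tilde\chi_jP_{(j)}(k)^{-1}\chi_j ,
\]
where $P(1)$ is invertible by coercivity. The commutators with the cutoffs have norm $O(1/L)$. So for $L=C\eps^{-A}$,
\[
P(k)Q(k)=I+E_1(k)+(P(k)-P(1))\tilde\chi_0P(1)^{-1}\chi_0,\qquad\|E_1\|\le\tfrac14 .
\]

The operator $P(k)-P(1)$ has order one. Each of its terms above therefore factors through the restriction $H^1(\R^2)\to L^2(\{|x'|<L\})$ or through its transpose. Replace this restriction by averaging over squares of small fixed side. We obtain
\[
P(k)Q(k)=(I+F(k))(I+E(k)),
\]
with $E$ and $F$ holomorphic, $\|E\|\le\frac12$, $\|F\|\le C$, $\operatorname{rank}F\le CL^2$ and $F(1)=0$. Let $\Delta(k)=\det(I+F(k))$. With $n=CL^2$ we have
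\[
\Delta(1)=1,\qquad|\Delta|\le e^n,\qquad\|Q(I+E)^{-1}(I+F)^{-1}\|\le e^n/|\Delta| .
\]

Thus $P(k)$ is surjective off the discrete zero set of $\Delta$. Its transpose $P(-k)$ is conjugate to it by the reflection $x_3\mapsto-x_3$, so it is also injective there. Real dilations conjugate $P(k)$ to a multiple of $P(tk)$ for $t>0$. The set where invertibility fails is therefore a union of rays. Being discrete, it is empty.

It follows that $\log\|P(e^\zeta)^{-1}\|$ is subharmonic. It is bounded by the nonnegative function $n-\log|\Delta|$. By Jensen's inequality, the mean of that function on the circle $|\zeta|=\pi/2-\eps/2$ is at most $n$. The Poisson kernel of this circle is at most $C/\eps$ for $|\zeta|\le\pi/2-\eps$. Hence $\log\|P(k)^{-1}\|\le Cn/\eps$.
\end{proof}

\subsection{The domain of dependence of a complex dilation}
We begin with complex translations.

\begin{lemma}\label{transl}
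There is a constant $v_0\ge1$ with the following property. Consider any translate of a wedge medium independent of $x_3$. Put $v=1$ if the medium is flat and $v=v_0$ in general. Let $|\omega|\le1$, $0<\eps<c$, and let $u$ be a solution in
\[
Z=\{|x'|<v(1+10\eps),\ |x_3|<5\eps\}.
\]
Then $w\mapsto u(\cdot+we_3)\in L^2(B_\eps)$ extends holomorphically to $|\re w|<\eps$, $|\im w|<1+\eps$. Its values are solutions of norm at most $\exp(C\eps^{-A})\|u\|_Z$.
\end{lemma}

\begin{proof}
Put $k_0=C\eps^{-A}$. After scaling, Lemma~\ref{wedge} bounds $P(k)^{-1}$ by $\exp(C\eps^{-A})$ for $|k|\ge k_0$ and $|\arg k|\le\pi/2-\eps/4$. For real $k\ge k_0$ we also have
\begin{equation}\label{agmon}
\|e^{a\cdot x'}P(k)^{-1}e^{-a\cdot x'}\|\le C\eps^{-A},\qquad|a|\le(1-\eps)k/v .
\end{equation}
In the flat case this is Lemma~\ref{flat}. In general it follows from coercivity if $v_0$ is large.

Take $\chi\in C_c^\infty(Z)$ equal to $1$ on $\{|x'|\le v(1+9\eps),\ |x_3|\le3\eps\}$. By \eqref{cacc}, $P(\chi u)=f_0+\dv f_1$, where $f_0,f_1$ are supported in $\operatorname{supp}\nabla\chi$ and have $L^2$ norm at most $C\eps^{-2}\|u\|_Z$. Use characteristic functions to split $f_0,f_1$ into $O(1/\eps)$ pieces. Each piece is supported either in $\{\pm x_3\ge3\eps\}$, or in $\{n\cdot x'\ge v(1+8\eps)\}$ for some unit vector $n$.

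Taking the Fourier transform in $x_3$, we write
\[
(\chi u)(\cdot,w)=\frac1{2\pi}\int e^{ikw}\,\widehat{\chi u}(k)\,dk .
\]
It suffices to continue this function, with values in $L^2(\{|x'|<\eps\})$, to $|\re w|<2\eps$, $|\im w|<1+\eps$. The integral over $|k|\le k_0$ is entire and costs a factor $e^{Ck_0}$. The ranges $k>k_0$ and $k<-k_0$ are exchanged by reflection, so we consider the first. There $\widehat{\chi u}$ is the sum of $P(k)^{-1}\hat f(k)$ over the pieces $f$.

For a lateral piece, \eqref{agmon} gives the decay $e^{-(1-\eps)(1+7\eps)k}\le e^{-(1+2\eps)k}$. The integral then converges for $|\im w|<1+\eps$.

For a piece supported in $\{\pm x_3\ge3\eps\}$, rotate the contour to $k=k_0+te^{\mp i(\pi/2-\eps/4)}$, $t>0$. For real $|w|<2\eps$ this is justified in the sense of distributions by inserting $e^{-\alpha k}$ and letting $\alpha\downarrow0$. On the new contour $|e^{ik(w-x_3)}|\le e^{2k_0-\eps t/4}$, for $x_3$ in the support and all $w$ in question. This gives the continuation and its bound. The equation persists by analyticity.
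\end{proof}

For $|\sigma|\le\pi$, let $K_\sigma$ be the $\eta$-neighborhood in $\R^3$ of the spherical cap
\[
\{|x|=1,\ \angle(x,\theta)\le|\sigma|\}.
\]

\begin{proposition}\label{cap}
In a conical medium let $|\omega|\le1$ and $|\sigma|\le\pi$, and let $u$ be a solution in $K_\sigma$. Then $z\mapsto u(e^z\cdot)\in L^2(b_\eta)$ continues holomorphically from small real $z$ to a neighborhood of the segment $[0,i\sigma]$. The neighborhood does not depend on $u$, and on it
\[
\|u(e^z\cdot)\|_{b_\eta}\le\exp(C\eta^{-A})\|u\|_{K_\sigma}.
\]
\end{proposition}

\begin{proof}
Assume $\sigma\ge0$; the other sign is treated in the same way. We take steps of size $s=c_1\eta$, with $c_1$ small.

\emph{One step.} Let $\frac12\le|x_0|\le2$. Call $x_0$ exceptional if its direction is within $C_1s$ of the direction of an edge, where $C_1$ is large. Put $v=v_0$ at exceptional points and $v=1$ elsewhere. In $B_{3vs}(x_0)$ the medium agrees with a wedge medium, which is flat unless $x_0$ is exceptional. This model is invariant under translations along a unit vector $e$ and under dilations about $x_1=|x_0|e$, where $|x_1-x_0|\le Cs$.

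Apply Lemma~\ref{transl} with center $x_0$, axis $e$, unit of length $s|x_0|$ and $\eps=C_2s$. Let $Z(x_0)$ be the corresponding cylinder. Its points satisfy
\begin{equation}\label{step}
\big||x|-|x_0|\big|\le Cs^2,\qquad\angle(x,x_0)\le vs+Cs^2 .
\end{equation}
If $u$ is a solution in $Z(x_0)$, then $u_w=u(\cdot+we)$ is defined on $B_{\eps s/2}(x_0)$ for $w$ within $\eps s/2$ of $[0,is|x_0|]$. For small real $z$,
\begin{equation}\label{factor}
u(e^zx)=u_{w(z)}\big(x_1+e^z(x-x_1)\big),\qquad w(z)=(e^z-1)|x_0| .
\end{equation}

Let $z$ be within $s^2$ of $[0,is]$. Then $w(z)$ is in the allowed range if $C_2$ is large. For the dilation about $x_1$ we use Lemma~\ref{soft}(b), with a cutoff supported in $B_{\eps s/4}(x_0)$ and equal to $1$ on $B_{\eps s/8}(x_0)$. Condition \eqref{slow} holds because $2s\sup|x-x_1||\nabla\chi|\le C/C_2$, with $C$ independent of $C_2$.

Thus \eqref{factor} continues $u(e^z\cdot)$ on $B_{\eps s/8}(x_0)$, at the cost of a factor $\exp(Cs^{-A})$. The result is a solution with frequency $e^z\omega$. The continuations for different $x_0$ agree on overlaps, because they agree for small real $z$.

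\emph{Iteration.} Let $n=\lfloor\sigma/s\rfloor+1$, $E_n=b_\eta$ and $E_{j-1}=\bigcup_{x_0\in E_j}Z(x_0)$. One step takes the solution $u(e^{i(j-1)s}\cdot)$ on $E_{j-1}$ to $u(e^{ijs}\cdot)$ on $E_j$. Successive steps fit together, since $u(e^{z+z'}x)=u(e^z(e^{z'}x))$ for small real $z'$. The total cost is $\exp(Cns^{-A})$.

It remains to check that $E_0\subset K_\sigma$. Along a chain of $n$ steps, \eqref{step} shows that the radius changes by at most $Cs$. For each edge in turn, delete the part of the chain between its first and last exceptional points for that edge. The deleted part and the step following it change the direction by at most $Cs$. The number of edges is bounded, and every other step changes the direction by at most $s+Cs^2$. The total change is therefore at most $\sigma+Cs$. For small $c_1$ this gives $E_0\subset K_\sigma$.
\end{proof}

\subsection{Propagation of smallness up to edges and vertices}

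\begin{lemma}\label{edges}
Let $a\ge2$ and $0<\beta<1$, and let $|\omega|$ be small in terms of $a$ and $\beta$. In a conical medium let $u$ be a solution with $\|u\|_{B_{4a}}\le1$ and $\|u\|_{b_\eta}\le e^{-\Xi}$, where $\Xi>0$. Then
\[
\|u\|_{B_a}\le C\exp\big(-c(\eta^A\Xi)^{1-\beta}\big).
\]
Here $C$ and $c$ depend also on $a$ and $\beta$, but $A$ does not.
\end{lemma}

\begin{proof}
Put $\Xi_1=\eta^A\Xi$, which we may assume large. By Lemma~\ref{basic}, $u$ has norm at most $Ce^{-c\Xi_1}$ on compact subsets of $B_{4a}$ at a fixed distance from the edges.

Let $z$ lie on an edge, with $a/2\le|z|\le3a$. Take $z$ as origin and the edge as the $x_3$-axis. Apply \eqref{sector} with $\sigma_1=\pi/\beta$ and a small fixed $R$, and restrict to $\{\frac12<|x'|<2,\ |x_3|<1\}$. We get a bounded holomorphic function of $t$ that is $O(e^{-c\Xi_1})$ on $[R/4,R/2]$. In the variable $\log t$ the sector is a half-strip of width $2\pi/\beta$. So the harmonic measure of that segment, seen from $t\in(0,R/4)$, is at least $ct^\beta$.

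Put $\varrho=1/\Xi_1$. Summing over $z$ and over dyadic $t\ge\varrho$, we get the bound $C\exp(-c\Xi_1^{1-\beta})$ for the norm of $u$ near the shell $\{a\le|x|\le2a\}$, outside the tubes of radius $\varrho$ about the edges.

Next use \eqref{cacc} with the cutoff $\chi e^{-c_1|x_3|/\varrho}$. Here $\chi=1$ on $\{|x'|<\varrho,\ |x_3|<c\}$, and $\chi$ is supported in the doubled cylinder. For small $c_1$, Poincar\'e's inequality across the tube absorbs the derivative of the exponential. The ends of the cylinder contribute $O(e^{-c/\varrho})$, and its lateral part has just been estimated. This bounds $u$ on $B_\varrho(z)$.

We now have a bound of the required form on the whole shell. Finally, \eqref{cacc} with $\nabla\chi$ supported in the shell, together with Poincar\'e's inequality, gives the bound on $B_a$.
\end{proof}

\subsection{A Carleman estimate with a mesh-independent weight}

\begin{lemma}\label{weight}
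There is a Lipschitz function $\phi:\R^3\to[0,1]$, depending only on $\Omega_0$ and $y_0$, that vanishes outside $\Omega_0$ and satisfies $\phi\ge cd^A$. For each $p\in\Omega_0\setminus U_0$ there are $b\in[\phi(p),1]$ and a point $y$ with $d(p)/5\le|p-y|\le d(p)$ such that
\begin{equation}\label{touch}
\phi(x)\ge\phi(p)+b\Big(\frac{|p-y|^2}{|x-y|^2}-1\Big)\qquad\text{for }|x-p|\le|p-y|/4 .
\end{equation}
\end{lemma}

\begin{proof}
Let $k(y)$ be the distance from $y_0$ to $y$ in the quasihyperbolic metric $|dx|/d(x)$. This metric has geodesics. Since $\Omega_0$ is Lipschitz,
\[
|\log(d(y)/d(y_0))|\le k(y)\le C+C|\log d(y)| ;
\]
see \cite{GO}. Put $g(s)=\frac1{15}(\max\{s,\frac14\}^{-2}-1)_+$ and, with $B$ large,
\[
\phi(x)=\sup_{y\in\Omega_0}e^{-Bk(y)}g\big(2|x-y|/d(y)\big).
\]
The functions under the supremum are uniformly Lipschitz. Taking $y=x$ gives the lower bound for $\phi$.

At $p\in\Omega_0\setminus U_0$ the supremum is attained at some $y$, with $s=2|p-y|/d(y)<1$. Suppose $s\le\frac12$. Then $k(y)\ge c_0$ for a small absolute constant $c_0$, because $p\notin U_0$. Moving $y$ a distance $c_0$ along a geodesic towards $y_0$ keeps $s\le\frac34$. It multiplies the value by at least $e^{Bc_0}g(\frac34)>1$, which is impossible. Hence $\frac12<s<1$, and the claims follow with $b=e^{-Bk(y)}/(15s^2)$.
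\end{proof}

We fix some constants. Let $A_1$ be at least the exponents of $\eta$ in Proposition~\ref{cap} and Lemma~\ref{edges}, and at least twice the exponent in Lemma~\ref{basic}(c). Put
\[
m=6A_1+7,\qquad\nu_0=1/(8m^4).
\]
Let $C_*$ be the constant in \eqref{sector} for $\sigma_1=\pi$. The next lemma finds, near any point, a long range of scales on which the medium is conical.

\begin{lemma}\label{frame}
Let $\nu\in\{\frac14,\frac{\nu_0}4\}$, $\tau\ge Ch^{-m^4/\nu}$ and $p\in\Omega_0\setminus U_0$. There are numbers $R$, $r=R^m$ and $T$ with
\[
\tau^{-\nu}\le r<R\le\tau^{-\nu/m^4},\qquad\tau\phi(p)\le T\le\tau,
\]
a unit vector $\theta$, and Cartesian coordinates with unit of length comparable to $d(p)$, in which the following holds. The medium is conical in $B_{2C_*R}\subset\Omega_0$, we have $|p|\le Cr$, and on $B_{2C_*R}$
\begin{equation}\label{psi}
\tau\phi(x)\ge\tau\phi(p)+\psi(x)-CTr,\qquad\psi(x):=T(|x-\theta|^{-2}-1).
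\end{equation}
\end{lemma}

\begin{proof}
Put $R_j=\tau^{-\nu m^{j-4}}$ for $0\le j\le4$, so that $R_0\le ch$. Let $j\le3$ be the least index with $\dist(p,\mathcal S_j)\le C_1R_{j+1}d(p)$. Let $q\in\mathcal S_j$ be a point nearest to $p$. Then $\dist(q,\mathcal S_{j-1})\ge\frac12C_1R_jd(p)$. For large $C_1$, \eqref{star} shows that the medium is conical within distance $4C_*R_jd(p)$ of $q$.

Take $y$ and $b$ from Lemma~\ref{weight}. Use $q$ as origin and $|y-q|$ as unit of length, and put $\theta=y$, $R=R_j$ and $T=\tau b$. Then \eqref{psi} follows from \eqref{touch}.
\end{proof}

In these coordinates we set
\[
\eta=R^2,\qquad E_t=|t|K_{\arg t},\qquad\Xi=\eta^{-A_1}\frac{Tr}{8R}.
\]
By the choice of $m$, we have $\Xi=\frac18TR^{4/3}r^{2/3}\le TR$.

\begin{lemma}\label{slit}
Let $R\le c$. Let $F$ be a holomorphic function on $\{0<|t|\le R,\ |\arg t|\le\pi\}$ with values in a Banach space. If $\|F(t)\|\le\exp(-\inf_{E_t}\psi)$ for all $t$, then $\|F(r)\|\le e^{-\Xi}$.
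\end{lemma}

\begin{proof}
On a spherical cap about $\theta$, the function $\psi$ is smallest on the rim. Hence $\inf_{E_t}\psi\ge T(|1-t|^{-2}-1)-CT\eta|t|$. Moreover,
\[
|1-t|^{-2}-1=2\re\frac t{1-t}+\frac{|t|^2}{|1-t|^2}.
\]
The function $H(t)=F(t)\exp\big(\frac{2Tt}{1-t}+\frac18TR^{4/3}t^{2/3}\big)$ is therefore bounded, and
\[
T^{-1}\log\|H(t)\|\le-\tfrac14|t|^2+CR^2|t|+\tfrac18R^{4/3}|t|^{2/3}\cos(\tfrac23\arg t).
\]
The right side is negative on $|t|=R$. On $\arg t=\pm\pi$ it is at most $CR^2|t|-R|t|/16<0$. The maximum principle for bounded functions gives $\|H(r)\|\le1$.
\end{proof}

\begin{theorem}\label{carleman}
For $\tau\ge\tau_0:=Ch^{-A}$ and $w\in H_0^1(\Omega_0)$,
\begin{equation}\label{carl}
\|e^{\tau\phi}w\|_{H^1}\le\exp(\tau^{1-\nu_0})\big(\|e^{\tau\phi}Pw\|_{H^{-1}}+e^\tau\|w\|_U\big).
\end{equation}
\end{theorem}

\begin{proof}
Let $J$ be the expression in the last parentheses. Extend $w$ by zero, and let $p$ attain the maximum
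\[
M=\max_{p\in\R^3}e^{\tau\phi(p)}\|w\|_{B_{1/\tau}(p)} .
\]
Since $\phi$ is Lipschitz, $\|e^{\tau\phi}w\|_{L^2}\le C\tau^{3/2}M$. Testing $Pw$ with $e^{2\tau\phi}\bar w$ gives $\|e^{\tau\phi}w\|_{H^1}\le CJ+C\tau^{5/2}M$. So it suffices to prove
\begin{equation}\label{goal}
M\le\exp(C_3\tau^{1-2\nu_0})J
\end{equation}
for some constant $C_3$. This is clear if $p\in U_0$.

Suppose $\phi(p)\le\tau^{-1/2}$. By \eqref{korn} and Sobolev's inequality, there is a fixed compact set $E\subset\Omega_0$ with $\|w\|_{H^1}\le C\|Pw\|_{H^{-1}}+C\|w\|_E$. Since $\phi\ge c$ on $E$,
\[
M\le Ce^{\sqrt\tau}(\tau J+\tau^{3/2}e^{-c\tau}M),
\]
and \eqref{goal} follows.

In the remaining case $d(p)\ge c\tau^{-1/2}$. Normalize $M=e^{\tau\phi(p)}$, and pass to the coordinates of Lemma~\ref{frame} with $\nu=\frac14$. We have $Tr\ge\tau^{1/4}\ge r^{-1}\ge\eta^{-A_1}$. So powers of $\tau$, and the constant of Proposition~\ref{cap}, are at most $e^{CTr}$. The ball defining $M$ lies in $B_{ar}$ for a constant $a$. By \eqref{psi},
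\begin{equation}\label{two}
\|w\|_{B_{ar}}\ge\tau^{-C},\qquad\|w\|_E\le\exp(CTr-\inf_E\psi)\quad\text{for }E\subset B_{2C_*R}.
\end{equation}

Let $w'\in H_0^1(B_{2C_*R})$ solve $Pw'=Pw$. Since $|\psi|\le CTR$ on this ball, $\|w'\|_{H^1}\le e^{CTR}J/M$. Note that $TR\le\tau^{1-2\nu_0}$. If \eqref{goal} fails and $C_3$ is large, the solution $u=w-w'$ therefore also satisfies \eqref{two}.

Consider $F(t)=t^{3/2}u(t\,\cdot)|_{b_\eta}$, which is holomorphic by \eqref{sector}. Proposition~\ref{cap}, applied at the scale $|t|$, gives $\|F(t)\|\le\exp(CTr-\inf_{E_t}\psi)$. By Lemma~\ref{slit}, $\|u\|_{rb_\eta}\le e^{CTr-\Xi}$. Now apply Lemma~\ref{edges} at the scale $r$, with $\beta=\nu_0$. Since $Tr/R\le\tau$ and $1/R\ge\tau^{2\nu_0}$, we obtain
\[
\|u\|_{B_{ar}}\le\exp\big(CTr-c(Tr/R)^{1-\nu_0}\big)\le\exp(CTr-c\tau^{\nu_0}Tr).
\]
For $\tau\ge C$ this contradicts the lower bound in \eqref{two}.
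\end{proof}

\section{Proof of the main result}

\subsection{A weighted bound for the difference of the Green operators}
To avoid eigenfrequencies of $\Omega_0$ we add absorption in $U$, and put $\mathcal P_j=P_j-i1_U$. An absorbing boundary condition serves the same purpose in \cite{AdHGS}. For $w\in H_0^1(\Omega_0)$ we have $\|w\|_U^2=|\im\langle\mathcal P_jw,\bar w\rangle|$. Together with \eqref{carl} at $\tau_0$, this gives $\|w\|_{H^1}\le e^{C\tau_0}\|\mathcal P_jw\|_{H^{-1}}$. By the Fredholm alternative, the symmetric operators
\[
G_j=\mathcal P_j^{-1}:H^{-1}(\Omega_0)\to H_0^1(\Omega_0)
\]
exist and have norm at most $e^{C\tau_0}$. Put $S=G_1-G_2=G_1VG_2$. For $f\in L^2(U)$, the field $G_jf$ is a solution in $\Omega$ with trace in $H^{1/2}_{co}(\Sigma)$. Hence \eqref{ales} gives
\begin{equation}\label{data}
\|S\|_U\le e^{C\tau_0}\|\Lambda_1-\Lambda_2\|_\star .
\end{equation}

Let $\tau\ge\tau_0^2$ be an integer, and put
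\[
\mathcal L=\exp(\tau^{1-\nu_0}),\qquad M=\|e^{\tau\phi}\delta\|_{L^\infty}.
\]

\begin{proposition}\label{green}
If $t\ge0$ and $f,f'\in H^{-1}(\Omega_0)$ have compact support in $\{\phi>t\}$, then
\[
|\langle Sf,f'\rangle|\le\mathcal L^Ce^{-\tau t}\big(M+e^{2\tau}\|S\|_U\big)\|f\|_{H^{-1}}\|f'\|_{H^{-1}} .
\]
\end{proposition}

\begin{proof}
Let $f$ and $f'$ have norm one. For all $0\le s\le\tau$,
\begin{equation}\label{carls}
\|e^{s\phi}w\|_{H^1}\le\mathcal L^C\big(\|e^{s\phi}\mathcal P_jw\|_{H^{-1}}+e^\tau\|w\|_U\big).
\end{equation}
For $s\ge\tau_0$ this follows from \eqref{carl}, and for $s<\tau_0$ from the bound on $G_j$. The support condition gives $\|e^{-s\phi}f\|_{H^{-1}}\le C\tau e^{-st}$, and likewise for $f'$. By \eqref{carls} and the Hahn--Banach theorem, there are $v_s\in H_0^1(\Omega_0)$ and $g_s\in L^2(U)$ with
\[
\mathcal P_2v_s=f-g_s,\qquad\|e^{-s\phi}v_s\|_{H^1}+e^{-\tau}\|g_s\|_U\le\mathcal L^Ce^{-st}.
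\]
We may take $g_0=0$ and $v_0=G_2f$. Then
\[
Sf=G_1Vv_\tau+\sum_{s=0}^{\tau-1}w_s,\qquad w_s=G_1V(v_s-v_{s+1})=S(g_{s+1}-g_s).
\]

The operator $e^{(\tau-s)\phi}Ve^{s\phi}:H_0^1\to H^{-1}$ has norm at most $C\tau^2M$. So the first term has $H^1$ norm at most $\mathcal L^CMe^{-\tau t}$. Apply \eqref{carls} to $w_s$ with the parameter $\tau-s$. Use the first formula for $w_s$ to estimate $\mathcal P_1w_s$, and the second to estimate $\|w_s\|_U$. This gives
\[
\|e^{(\tau-s)\phi}w_s\|_{H^1}\le\mathcal L^Ce^{-st}\big(M+e^{2\tau}\|S\|_U\big).
\]
Pairing with $f'$ contributes a factor $C\tau e^{-(\tau-s)t}$. Summing over $s$ finishes the proof.
\end{proof}

\subsection{H\"older stability in a conical medium}
The next estimate is relative to the size $E_0$ of the difference of the media, which may be extremely small.

\begin{proposition}\label{local}
Let $P_1,P_2$ be conical media with the same cones and with frequency $0\le\omega\le c$. Let $G_j:H^1(B_4)'\to H^1(B_4)$ be symmetric, with $P_jG_jf=f$ in $B_4$ and $\|G_j\|\le Q$, where $Q\ge1$. Put $S=G_1-G_2$. Suppose that, for some $0<\eps<1$,
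\[
\delta\le E_0,\qquad\|S\|\le E_0,\qquad\|S\|_{b_\eta}\le\eps E_0 ,
\]
and that $\delta\le\eps E_0$ on a cone whose closure contains $\theta$. Then, on all cones,
\[
\delta\le CQ^CE_0\,\eps^{c\eta^{A_1}} .
\]
\end{proposition}

\begin{proof}
Call a quantity \emph{moderate} if it is at most $CQ^CE_0$, and \emph{small} if it is at most $CQ^CE_0\eps^{c\eta^{A_1}}$. The constants will change a bounded number of times.

\emph{Step 1: propagation where $\delta$ is small.} Suppose $\delta$ is small on an open set $O\subset B_4$. Let $V_O$ be the form $V$ with its coefficients multiplied by $1_O$. Then $G_1V_OG_2$ is small, and $S-G_1V_OG_2$ is a moderate bisolution in $O$. By Lemma~\ref{basic}(b,c), applied in each variable, $S$ is small on fixed compact subsets of the initial cone. By Lemma~\ref{basic}(b), this smallness passes across a face whenever $\delta$ is small on both sides.

The number of cones is bounded. So it suffices to show that if $\delta$ and $S$ are small on one side of a face, then $\delta$ is small on the other side. After a rigid motion and a fixed rescaling, we may assume that both media are flat in $B_3$, that $\delta$ is small in $B_3^+$, and that $S$ is small on compact subsets of $B_3^+$.

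\emph{Step 2: comparison with a slab.} Extend the flat media to the slab $(\R/2\pi\mathbb Z)^2\times(-\pi,\pi)$. Let $\Gamma_1,\Gamma_2$ be their Dirichlet Green operators. Let $\Gamma_3$ be that of the medium equal to $P_1$ for $x_3>0$ and to $P_2$ for $x_3<0$. Then $\Gamma_2-\Gamma_3$ is small and $\Gamma_1-\Gamma_3$ is moderate. The operator $H_j=G_j-\Gamma_j$ is a bisolution for $(P_j,P_j)$ in $B_3$, and
\begin{equation}\label{split}
\Gamma_1-\Gamma_3=(S+\Gamma_2-\Gamma_3)-(H_1-H_2).
\end{equation}

The kernel of $H_1-H_2$ on $B_2^+\times B_2^+$ has a moderate holomorphic extension to a fixed complex neighborhood. To see this, let $\Pi_j$ project $H^1(B_3)$ onto the solutions of $P_j$, as in the proof of Lemma~\ref{soft}. Let $J_j$ be $\Pi_j$ followed by the extension of Lemma~\ref{basic}(a). The extended kernel is $J_1H_1J_1^\top-J_2H_2J_2^\top$. The map $J_j$ is bounded and holomorphic in the coefficients $(\lambda,\mu,\omega^2\rho)$, so $\|J_1-J_2\|\le CE_0$. Since $\|H_j\|\le CQ$ and $H_1-H_2$ is moderate, the claim follows.

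The same argument applies to $\Gamma_1-\Gamma_3$ on products of disjoint balls centered on the interface. In the upper half of the slab, $\Gamma_1-\Gamma_3$ is itself a bisolution. By \eqref{split}, the kernel of $S+\Gamma_2-\Gamma_3$ thus has moderate derivatives on compact subsets of $B_2^+\times B_2^+$. It is small there in operator norm, and hence pointwise, by interpolation.

Fix a small height $\ell>0$. Let $g(x')$ be the kernel of $\Gamma_1-\Gamma_3$ at the points $(x',\ell)$ and $(0,\ell)$. For $|x'|<1$ it is the sum of a small function and a moderate analytic function. For $|x'|>\frac14$ it is moderate and analytic. The radius of analyticity does not depend on $\ell$.

Take cutoffs $\chi_n$ supported in $\{|x'|<1\}$ and equal to $1$ for $|x'|\le\frac12$, with $|\partial^\alpha\chi_n|\le(Cn)^{|\alpha|}$ for $|\alpha|\le n$ \cite[Theorem 1.4.2]{Ho}. Write $g=\chi_ng+(1-\chi_n)g$. Integrating by parts $n=\lfloor c|\xi|\rfloor$ times in the analytic terms, we find that the Fourier coefficients satisfy
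\begin{equation}\label{fourier}
|\hat g(\xi)|\le\text{small}+\text{moderate}\cdot e^{-c_0|\xi|},
\end{equation}
with $c_0$ independent of $\ell$.

\emph{Step 3: the impedance.} For the wave vector $\xi\ne0$, let $Z^+$ and $Z_j^-$ be the Dirichlet-to-Neumann matrices at $x_3=0$ of the upper layer of $P_1$ and of the lower layer of $P_j$. They are $O(|\xi|)$. For solutions in the upper layer that vanish at $x_3=\pi$, let $W$ map the value at $x_3=0$ to the value at $x_3=\ell$. The traction at height $\ell$ is at most $C|\xi|$ times the displacement there. Solving the ordinary differential system backwards gives $|W^{-1}|\le Ce^{C\ell|\xi|}$.

Decompose fields into those that vanish at $x_3=0$ and those that are solutions in each layer. These two spaces are orthogonal for the energy form. So, up to a normalizing constant,
\[
\hat g(\xi)=W\big[(Z^++Z_1^-)^{-1}-(Z^++Z_2^-)^{-1}\big]W^* .
\]
Hence $|Z_1^--Z_2^-|\le C|\xi|^2e^{C\ell|\xi|}|\hat g(\xi)|$.

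Replacing the lower layer by a half-space changes $Z_j^-$ by $O(e^{-c|\xi|})$. This holds uniformly for complex coefficients near the admissible ones. By Cauchy's estimate, $Z_1^--Z_2^-$ changes by at most $CE_0e^{-c|\xi|}$.

For a half-space and $\xi=(n,0)$, the decomposition into pressure and shear waves gives
\[
Z_{22}=\mu a_s,\qquad Z_{11}=\frac{\omega^2\rho\,a_p}{n^2-a_pa_s},
\]
where $a_s=(n^2-\omega^2\rho/\mu)^{1/2}$ and $a_p=(n^2-\omega^2\rho/(\lambda+2\mu))^{1/2}$. Since $Z_{22}^2=\mu^2n^2-\mu\omega^2\rho$, the values at $n$ and $2n$ determine $\mu$ and $\omega^2\rho$, with a Lipschitz constant polynomial in $n$. The quotient $Z_{11}/n$ is an analytic function of $(\lambda,\mu,\omega^2\rho/n^2)$. It equals $2\mu(\lambda+2\mu)/(\lambda+3\mu)$ when the last argument is zero. For $n\ge C$ its derivative in $\lambda$ is therefore at least $c$, so it determines $\lambda$ in the same way.

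By \eqref{fourier}, on the lower side we have
\[
\delta\le n^Ce^{C\ell n}\big(\text{small}+\text{moderate}\cdot e^{-cn}\big),\qquad n\ge C,
\]
where the constants in the exponentials do not depend on $\ell$. Fix $\ell$ with $C\ell\le c/2$. Choosing $n$ close to $C+c'\eta^{A_1}\log(1/\eps)$, with $c'$ small, shows that $\delta$ is small.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Each tetrahedron contains a point with $d\ge ch$. By Lemma~\ref{weight}, we can therefore choose an integer $\tau$ with $\tau_0^2\le\tau\le Ch^{-A}$ such that Lemma~\ref{frame} applies with $\nu=\nu_0/4$, and
\[
\max_{\bar D_j}\phi\ge\tau^{-\nu_0/4},\qquad j=1,\dots,N .
\]
We claim that, if $\tau$ also exceeds a constant, then
\begin{equation}\label{final}
\|\delta\|_{L^\infty}\le M\le e^{2\tau}\|S\|_U .
\end{equation}
Together with \eqref{data}, this proves the theorem.

Suppose that $M>e^{2\tau}\|S\|_U$. Choose a tetrahedron $D_*$ and a point $p\in\bar D_*$ with $M=e^{\tau\phi(p)}\delta_*$, where $\delta_*=\delta_{D_*}>0$. Then $p$ maximizes $\phi$ on $\bar D_*$. Pass to the coordinates of Lemma~\ref{frame} at $p$. The ball $B_{2C_*R}$ does not meet $U$.

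We have $Tr\ge\tau^{1-\nu_0/2}$. So $\mathcal L$, the norms of $G_j$, powers of $\tau$ and the constant of Proposition~\ref{cap} are all at most $e^{CTr}$. Let $E\subset O:=B_{C_*R}$ be open. By \eqref{psi}, the definition of $M$ and Proposition~\ref{green},
\begin{equation}\label{apriori}
\|S\|_E+\max_{D\cap E\ne\emptyset}\delta_D\le\delta_*\exp(CTr-\inf_E\psi).
\end{equation}
If $E$ is a ball, the same bound holds for $S:H^1(E)'\to H^1(E)$.

\emph{Dilating both variables.} For an operator $H$ with kernel $H(x,z)$ and for $0<t\le R$, let $H[t]$ be the operator on $L^2(b_\eta)$ with kernel $t^3H(tx,tz)$. Its norm is $\|H\|_{tb_\eta}$. For each of the boundedly many cells $D$ that meet $O$, put $S_D=G_1V_{D\cap O}G_2$. For real $s$,
\[
\U_sS_D\,\U_s^\top=(\U_sG_1\U_s^\top)\big((\U_s^{-1})^\top V_{D\cap O}\,\U_s^{-1}\big)(\U_sG_2\U_s^\top).
\]
Apply Lemma~\ref{soft}(a,c) with the cutoffs used for \eqref{sector}. It shows that $S_D[t]$ extends holomorphically to $\{0<|t|\le R,\ |\arg t|\le\pi\}$, with
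\begin{equation}\label{SD}
\|S_D\|_O+\|S_D[t]\|\le e^{CTr}\delta_D .
\end{equation}
The remainder $S-\sum_DS_D$ is a bisolution in $O$, so Lemma~\ref{soft}(b) continues it to the same sector. Thus $S[t]$ is holomorphic there.

\emph{The sharp bound.} Fix $t$ in the sector. Let $S'$ be $S$ minus the sum of the $S_D$ over only those cells that meet $E_t$. Then $S'$ is a bisolution in $E_t$. Apply Proposition~\ref{cap} in each variable, along the arc from $|t|$ to $t$. This gives $\|S'[t]\|\le e^{CTr}\|S'\|_{E_t}$. By \eqref{apriori} and \eqref{SD},
\[
\|S[t]\|\le\delta_*\exp(CTr-\inf_{E_t}\psi).
\]
Lemma~\ref{slit} now yields
\[
\|S\|_{rb_\eta}\le\delta_*e^{CTr-\Xi}.
\]

\emph{Conclusion.} Let $D$ be a cell whose closure contains the point $R\theta$. Since $\psi(R\theta)\ge TR\ge\Xi$, we also have $\delta_D\le\delta_*e^{CTr-\Xi}$.

Apply Proposition~\ref{local} at the scale $r$, with $E_0=\delta_*e^{CTr}$, $Q=e^{CTr}$ and $\eps=e^{-\Xi}$. Rescaling the frequency changes $\delta$ by at most a power of $\tau$. The cell $D_*$ gives one of the cones, because $p\in\bar D_*\cap O$. Therefore
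\[
\delta_*\le\delta_*\exp(CTr-c\eta^{A_1}\Xi)=\delta_*\exp\Big(CTr-\frac{cTr}{8R}\Big).
\]
Since $R\le\tau^{-c}$, this is impossible for $\tau\ge C$. This proves \eqref{final}. \qed

\section{Finitely many measurements and the lower bound}

\subsection{Proof of Theorem \ref{finite}}
We approximate the fields $G_jf$, $f\in L^2(U)$, from a space that does not depend on the coefficients. Cover $\bar\Omega$ by $Ch^{-3}$ balls $B$ of radius $ch$. Each doubled ball $2B$ avoids $U$ and meets a bounded number of cells. Let $\gamma$ be the vector of coefficients on these cells. Rescale $B$ to unit size. Let $\mathcal H_\gamma$ be the space of fields in $H^1(2B)$ that vanish outside $\Omega_0$ and are solutions in $2B\cap\Omega_0$.

For fixed $\gamma$ we use the argument of Bebendorf and Hackbusch \cite{BH}. Require zero mean on all cubes of a grid of side $c/n$ that lie in $2B$. This imposes $Cn^3$ conditions. Under them, Poincar\'e's inequality and \eqref{cacc} reduce $\|\nabla u\|$ by a factor $e$ each time the radius of the ball decreases by $1/(2n)$. Hence there is a subspace of $\mathcal H_\gamma$ of dimension at most $Cn^3$ that approximates every $u\in\mathcal H_\gamma$ in $H^1(B)$ within $Ce^{-n}\|u\|_{H^1(2B)}$. This also holds for complex $\gamma$ near the admissible set.

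The projection $\Pi_\gamma$ onto $\mathcal H_\gamma$ defined by the Dirichlet problem is bounded and holomorphic in $\gamma$. Cover the admissible set by a bounded number of small polydiscs, and interpolate at roots of unity on larger concentric polydiscs. Up to an error $O(e^{-n})$, this writes $\Pi_\gamma$ as a combination of $Cn^A$ fixed operators $\Pi_{\gamma_i}$, with coefficients of bounded $\ell^1$ norm. So one space of dimension $Cn^A$ serves for all $\gamma$.

Glue these spaces with a partition of unity and take traces on $\partial\Omega$. We obtain $Y\subset H^{1/2}_{co}(\Sigma)$ with $\dim Y\le Ch^{-3}n^A$. It approximates the trace of $G_jf$ within $e^{C\tau_0-n}\|f\|_U$. By \eqref{ales}, $\|\Lambda_1-\Lambda_2\|_\star\le CK^2\|\delta\|_{L^\infty}$. In place of \eqref{data} we therefore get
\[
\|S\|_U\le e^{C\tau_0}\big(\|(\Lambda_1-\Lambda_2)|_{Y\times Y}\|+e^{-n}K^2\|\delta\|_{L^\infty}\big).
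\]
Insert this in \eqref{final}. For $n=\lceil C\tau+2\log K\rceil$ the last term is absorbed. \qed

\subsection{Proof of Corollary \ref{twosided}}
Here $N$ is comparable to $h^{-3}$, so the upper bound is Theorem~\ref{main}. The lower bound rests on analytic smoothing, as in \cite{Ma,Ro}.

Take the homogeneous medium $\lambda=0$, $\mu=1$, with $\rho$ a constant small enough that $P$ is coercive. Let $u,v$ be solutions with boundary data of norm one. On a small fixed ball $B\Subset\Omega$, the function $\hat\nabla u:\hat\nabla v$ differs from its Taylor polynomial of degree $n$ by at most $C2^{-n}$.

For large $N$, the ball $B$ contains at least $cN$ cells. Hence, for some $n\ge cN^{1/3}$, there is a nonzero function $f$ that is constant on the cells, supported in $B$, and orthogonal to all polynomials of degree at most $n$. Let $\Lambda_t$ correspond to $\mu=1+tf$. By \eqref{ales},
\[
\Big|\frac d{dt}\Big|_{t=0}\langle\Lambda_tu,v\rangle\Big|=\Big|2\int_Bf\,\hat\nabla u:\hat\nabla v\,dx\Big|\le C2^{-n}\|f\|_{L^\infty},
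\]
uniformly in $u$ and $v$. Letting $t\to0$ in the stability inequality gives $C_{\rm opt}\ge c2^n$. For bounded $N$, the same computation with any nonzero $f$ gives $C_{\rm opt}\ge c$. \qed

\begin{thebibliography}{99}

\bibitem{AC} J. Aguilar and J.-M. Combes, \emph{A class of analytic perturbations for one-body Schr\"odinger Hamiltonians}, Comm. Math. Phys. 22 (1971).

\bibitem{AS} G. S. Alberti and M. Santacesaria, \emph{Infinite-dimensional inverse problems with finite measurements}, Arch. Ration. Mech. Anal. 243 (2022).

\bibitem{AdHGS} G. Alessandrini, M. V. de Hoop, R. Gaburro and E. Sincich, \emph{Lipschitz stability for a piecewise linear Schr\"odinger potential from local Cauchy data}, Asymptot. Anal. 108 (2018).

\bibitem{AV} G. Alessandrini and S. Vessella, \emph{Lipschitz stability for the inverse conductivity problem}, Adv. in Appl. Math. 35 (2005).

\bibitem{BH} M. Bebendorf and W. Hackbusch, \emph{Existence of $\mathcal H$-matrix approximants to the inverse FE-matrix of elliptic operators with $L^\infty$-coefficients}, Numer. Math. 95 (2003).

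\bibitem{BdHFS} E. Beretta, M. V. de Hoop, F. Faucher and O. Scherzer, \emph{Inverse boundary value problem for the Helmholtz equation: quantitative conditional Lipschitz stability estimates}, SIAM J. Math. Anal. 48 (2016).

\bibitem{BdHFVZ} E. Beretta, M. V. de Hoop, E. Francini, S. Vessella and J. Zhai, \emph{Uniqueness and Lipschitz stability of an inverse boundary value problem for time-harmonic elastic waves}, Inverse Problems 33 (2017), 035013; arXiv:1412.3465.

\bibitem{BFMRV} E. Beretta, E. Francini, A. Morassi, E. Rosset and S. Vessella, \emph{Lipschitz continuous dependence of piecewise constant Lam\'e coefficients from boundary data: the case of non-flat interfaces}, Inverse Problems 30 (2014).

\bibitem{BFV} E. Beretta, E. Francini and S. Vessella, \emph{Uniqueness and Lipschitz stability for the identification of Lam\'e parameters from boundary measurements}, Inverse Probl. Imaging 8 (2014).

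\bibitem{Ca} C. I. C\^arstea, \emph{H\"older stability from exact uniqueness for finite-dimensional analytic inverse problems}, arXiv:2605.06354.

\bibitem{CT} J. Cheeger and M. Taylor, \emph{On the diffraction of waves by conical singularities I}, Comm. Pure Appl. Math. 35 (1982).

\bibitem{CoT} J.-M. Combes and L. Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. 34 (1973).

\bibitem{dHQS1} M. V. de Hoop, L. Qiu and O. Scherzer, \emph{Local analysis of inverse problems: H\"older stability and iterative reconstruction}, Inverse Problems 28 (2012).

\bibitem{dHQS2} M. V. de Hoop, L. Qiu and O. Scherzer, \emph{An analysis of a multi-level projected steepest descent iteration for nonlinear inverse problems in Banach spaces subject to stability constraints}, Numer. Math. 129 (2015).

\bibitem{DDDZ} H. Diao, Y. Dong, U. Durdiev and W. Zhou, \emph{Fixed-frequency and finite-time uniqueness in three-dimensional isotropic elasticity}, arXiv:2611.07642.

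\bibitem{DD1} H. Diao and U. Durdiev, \emph{Unique determination of the Lam\'e parameters in three dimensions}, arXiv:2610.14741.

\bibitem{DD2} H. Diao and U. Durdiev, \emph{Logarithmic stability for the inverse boundary problem in three-dimensional isotropic elasticity}, arXiv:2610.24053.

\bibitem{DFLVW} M. Di Cristo, E. Francini, C.-L. Lin, S. Vessella and J.-N. Wang, \emph{Carleman estimate for second order elliptic equations with Lipschitz leading coefficients and jumps at an interface}, J. Math. Pures Appl. 108 (2017).

\bibitem{ER} G. Eskin and J. Ralston, \emph{On the inverse boundary value problem for linear isotropic elasticity}, Inverse Problems 18 (2002).

\bibitem{GO} F. W. Gehring and B. G. Osgood, \emph{Uniform domains and the quasi-hyperbolic metric}, J. Analyse Math. 36 (1979).

\bibitem{Ha} B. Harrach, \emph{Uniqueness and Lipschitz stability in electrical impedance tomography with finitely many electrodes}, Inverse Problems 35 (2019).

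\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{LR} J. Le Rousseau and L. Robbiano, \emph{Carleman estimate for elliptic operators with coefficients with jumps at an interface in arbitrary dimension and application to the null controllability of linear parabolic equations}, Arch. Ration. Mech. Anal. 195 (2010).

\bibitem{Ma} N. Mandache, \emph{Exponential instability in an inverse problem for the Schr\"odinger equation}, Inverse Problems 17 (2001).

\bibitem{NU} G. Nakamura and G. Uhlmann, \emph{Global uniqueness for an inverse boundary problem arising in elasticity}, Invent. Math. 118 (1994); erratum, 152 (2003).

\bibitem{OAI} OpenAI, \emph{Global uniqueness for the smooth isotropic elasticity inverse problem}, preprint, September 2026, github.com/openai/math.

\bibitem{Ro} L. Rondi, \emph{A remark on a paper by Alessandrini and Vessella}, Adv. in Appl. Math. 36 (2006).

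\end{thebibliography}

\end{document}
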